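\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{recurrence}[theorem]{Recurrence}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dbl}{\operatorname{dbl}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cells}{\operatorname{cells}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\dPerm}{\operatorname{Perm}^{\dbl}}
\newcommand{\dl}{\lambda^{\dbl}}
\newcommand{\dL}{\Lambda^{\dbl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fg}{F^{\mathrm{gl}}}

\title{A Short Proof of Pettie's Bounds on\\ Generalized Davenport-Schinzel Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pettie determined, at every order, the extremal functions of double
Davenport-Schinzel sequences and of sequences avoiding plain or doubled catenated
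permutations. We give a short, self-contained proof of the whole theorem,
including the bounds on standard Davenport-Schinzel sequences that it contains.
Elementary facts about dyadic intervals replace the derivation trees and the
potential function of the original proof.
\end{abstract}

\section{Introduction}

A Davenport-Schinzel (DS) sequence of order $s$ has no immediate repetitions and no
alternating subsequence $abab\cdots$ of length $s+2$. One can relax this condition
by doubling the letters of the forbidden alternation, by replacing it with $s+1$
permutations of $r$ letters, or by doing both. Pettie's Omnibus
Theorem~\cite{Pet15b}, restated below as Theorem~\ref{thm:main}, gives the maximum
length in all of these cases. We prove it from first principles. The
simplifications come in four places.

\paragraph{Order Three.}
The hardest part of~\cite{Pet15b} is the $O(n\alpha(n))$ bound for doubled patterns
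of order 3. It is an amortized analysis that follows each occurrence through a
series of states as it descends a derivation tree. We instead cut the occurrences
of each letter into runs whose gaps shrink or grow monotonically. The runs avoid a
pattern of order \emph{two}, so their total length is linear in the number of runs
and blocks. No amortization is needed.

\paragraph{Odd Orders.}
The bounds for two letters and odd $s$ depend on the fact that most occurrences in
a block are pairwise nested. In~\cite{Pet15a,Pet15b} this comes from a case
analysis on two projections of a derivation tree. Here it follows because two
intersecting dyadic intervals are comparable by inclusion.

\paragraph{Recurrences.}
One lemma solves all of our recurrences. The coefficient it gives to the number of
blocks does not depend on the row of Ackermann's function, so passing from sparse
to blocked sequences costs only a constant factor. The usual reduction loses a
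factor $\alpha(\alpha(n))$ at order 5, which then has to be removed by a separate
argument.

\paragraph{Lower Bounds.}
One construction gives all the lower bounds. It uses the customary operations, but
the order on its alphabet is imposed by the construction and is not the order of
first appearance. Letters that share a block then have only one possible
arrangement.

\subsection{Sequence Notation and Terminology}

A sequence $S$ has length $|S|$ and $\|S\|$ distinct letters. It is
\emph{$r$-sparse} if equal letters are at distance at least $r$. It \emph{avoids}
$\sigma$ if no subsequence equals $\sigma$ up to renaming. A \emph{block} is a
string of distinct letters, and the \emph{projection} of $S$ on a set of letters is
the subsequence formed by those letters.

Let $\dbl(\sigma)$ be $\sigma$ with every term but the first and last written twice.
The set $\Perm_{r,s+1}$ consists of the words $\sigma_1\cdots\sigma_{s+1}$ in which
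each $\sigma_l$ is a permutation of $\{1,\ldots,r\}$. The set $\dPerm_{r,s+1}$ is
defined likewise, except that $\sigma_2,\ldots,\sigma_s$ contain each letter twice.
Over $n$ letters, $\lambda_s(n)$ and $\dl_s(n)$ are the maximum lengths of 2-sparse
sequences avoiding the alternation of length $s+2$ and its double, respectively.
Similarly, $\Lambda_{r,s}(n)$ and $\dL_{r,s}(n)$ are the maximum lengths of
$r$-sparse sequences avoiding all of $\Perm_{r,s+1}$ and all of $\dPerm_{r,s+1}$.
Containment of the patterns gives
\begin{equation}\label{eq:trivial}
\lambda_s\le\dl_s,\qquad \lambda_s\le\Lambda_{2,s},\qquad \Lambda_{r,s}\le\dL_{r,s}.
\end{equation}
Throughout, $t=\lfloor (s-2)/2\rfloor$ and logarithms are binary. The constants in
$O(\cdot)$ and the polynomials written $\poly(\cdot)$ depend only on $r$ and $s$.

\subsection{Ackermann's Function and Orders of Growth}

Let $A_0(j)=A_i(0)=1$, and for $i,j\ge1$ let
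\[
A_i(j)=w+A_{i-1}(w),\qquad\text{where } w=A_i(j-1).
\]
This function is nondecreasing in both arguments, with $A_1(j)=j+1$,
$A_2(j)=2^{j+1}-1$ and $A_i(1)=i+1$. Writing $f^{(y)}$ for the $y$-fold iterate of
$f$, the definition gives
\begin{equation}\label{eq:ack}
A_i^{(y)}(x)\le A_{i+1}(x+y),\qquad A_i(i+2)\le A_{i+1}(2).
\end{equation}
Put $\alpha(n)=\min\{i : A_i(2)\ge n\}$. This is within 3 of the function used
in~\cite{Pet15b} (Appendix~\ref{app:ack}), and such a shift does not affect
Theorem~\ref{thm:main}.

Numbers $x_i\ge1$ have \emph{growth $2$} if they all equal 2. For $s\ge3$ they have
\emph{growth $s$} if, as $i\to\infty$,
\[
\log x_i=\begin{cases}
i^t/t!+O(i^{t-1}) & \text{for even } s,\\
i^t(\log i)/t!+O(i^t) & \text{for odd } s.
\end{cases}
\]
Thus growth 3 means $\Theta(i)$ and growth 4 means $\Theta(2^i)$. Summing
logarithms shows that for $s\ge4$,
\begin{equation}\label{eq:growth}
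\text{if $x_i$ has growth $s-2$, then $x_1x_2\cdots x_i$ has growth $s$.}
\end{equation}

\subsection{Earlier Work}

DS sequences were introduced in~\cite{DS65}. Order 3 was settled by Hart and
Sharir~\cite{HS86}, the even orders by Agarwal, Sharir and Shor~\cite{ASS89} and
Nivasch~\cite{Niv10}, and the remaining odd orders by Pettie~\cite{Pet15a}.
Klazar~\cite{Kla92} introduced $\Lambda_{r,s}$, and the upper bounds on it below are
Nivasch's. Linearity of the doubled patterns at order 2 is due to Adamec, Klazar and
Valtr~\cite{AKV92,KV94}. Their higher orders were studied by Pettie~\cite{Pet11a}
and by Cibulka and Kyn\v{c}l~\cite{CK12}, and settled in~\cite{Pet15b}. We know of
no later proof of that result. Geneson and Pettie~\cite{GP26} note that there is
still no general theorem saying that doubling a (light matrix) pattern is harmless.

Much of our framework is borrowed. Composition and shuffling come
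from~\cite{HS86,ASS89,Niv10,Pet15a,Pet15b}. The choice of what to substitute at odd
orders is Pettie's, and our safety invariant is a variant of the one
in~\cite{Pet15b}. The decomposition into local, first, middle and last occurrences
is that of~\cite{HS86,ASS89,Niv10}. From~\cite{Pet15a,Pet15b} we take the separate
treatment of singletons, and the idea that nesting fails for only $\poly(\alpha)$
occurrences per letter. Our cells play the role of Pettie's quills, and
Lemma~\ref{lem:falling} that of his recurrence for feathers. The proof of
Lemma~\ref{lem:linear} follows the matrix arguments of~\cite{Ful09,Kes09,Pet11b}.
No result of these papers is assumed.

\subsection{The Theorem}

\begin{theorem}[Pettie~\cite{Pet15b}]\label{thm:main}
Each of $\lambda_s(n)$, $\dl_s(n)$, $\Lambda_{2,s}(n)$ and $\dL_{2,s}(n)$ is
\[
\begin{cases}
\Theta(n) & s\le2,\\
\Theta(n\alpha(n)) & s=3,\\
\Theta(n2^{\alpha(n)}) & s=4,\\
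\Theta(n\alpha(n)2^{\alpha(n)}) & s=5,\\
n\cdot2^{\alpha^t(n)/t!+O(\alpha^{t-1}(n))} & s\ge6.
\end{cases}
\]
For $r\ge3$, each of $\Lambda_{r,s}(n)$ and $\dL_{r,s}(n)$ is
\[
\begin{cases}
\Theta(n) & s\le2,\\
\Theta(n\alpha(n)) & s=3,\\
\Theta(n2^{\alpha(n)}) & s=4,\\
n\cdot2^{\alpha^t(n)(\log\alpha(n)+O(1))/t!} & \text{odd } s\ge5,\\
n\cdot2^{\alpha^t(n)/t!+O(\alpha^{t-1}(n))} & \text{even } s\ge6.
\end{cases}
\]
\end{theorem}

\subsection{Organization}

Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:basic} turns
sequences into set families and solves a generic recurrence.
Section~\ref{sec:cells} introduces cells, which give the upper bound for doubled
patterns of order 3 in Section~\ref{sec:three} and the remaining upper bounds in
Section~\ref{sec:upper}.

\section{Lower Bounds}\label{sec:lower}

In this section a sequence comes with a linear order on its alphabet and a partition
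into blocks. Blocks may be empty, and each is either \emph{live} or \emph{dead}. A
sequence $S$ is \emph{$j$-dense} if it has at most $\|S\|/j$ blocks. It has
\emph{multiplicity} $\mu$ if every letter occurs exactly $\mu$ times. A word
\emph{fits} $w_1\cdots w_k$ if it belongs to $w_1^*\cdots w_k^*$.

\begin{definition}
Let $\rho=2$ for even $s$ and $\rho=3$ for odd $s$. A sequence is \emph{$s$-safe} if
the following holds for every set $R$ of $\rho$ letters, with least letter $a$ and
projection $w$: no word fitting $awa$ can be cut into $s+1$ \emph{parts} that each
contain all of $R$.
\end{definition}

An $s$-safe sequence avoids $\Perm_{r,s+1}$ for all $r\ge\rho$. A two-letter word
with $p$ parts contains an alternation of length $p+1$, and the double of that
alternation has $p$ parts. So for even $s$, safety says exactly that the projection
on each pair $a<b$ fits the alternation $ab\cdots a$ of length $s+1$. Also, every
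$ababa$-free sequence is 3-safe, as one sees from the two larger letters of $R$.

We build sequences of the following \emph{types}.
\begin{description}
\item[Type $s$, for $s=2$ or $s\ge4$.] The sequence is $s$-safe and all blocks are live.
\item[Type $3$.] It avoids $ababa$, and the occurrences in live blocks are exactly
the first occurrences.
\item[Type $5^*$.] It avoids $abababa$ and all blocks are live.
\end{description}
For example, $V_N=(1\cdots N)(N\cdots1)$ has type 2.

A sequence is \emph{nested} if, whenever $a<b$ share a live block, they share no
other block, and their projection fits $ab$ before that block and $ba$ after it.

\subsection{Composition and Shuffling}

To \emph{chop} a block to width $q$ is to split it into the fewest possible blocks
of length at most $q$. Chopping preserves type and nestedness. If $S$ is $q$-dense
with multiplicity $\mu$, then after chopping it has at most $(\mu+1)\|S\|/q$ blocks.

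\paragraph{Shuffling.}
Let $Q$ have $q$ live blocks, and let the live blocks of $P$ have length at most $q$.
To form $P\diamond Q$, replace each live block $a_1\cdots a_l$ of $P$ by a copy of
$Q$ on new letters, and append $a_1,\ldots,a_l$ to the first $l$ live blocks of that
copy, one to each and in order. Order the alphabet so that $P$ and each copy keep
their orders and the letters of $P$ are the smallest.

\begin{lemma}\label{lem:shuffle}
If $P$ and $Q$ have type $\tau\ne2$ and $Q$ is nested, then $P\diamond Q$ is nested
and has type $\tau$.
\end{lemma}

\begin{proof}
Call $P$ and the copies of $Q$ the \emph{sources}. Projections within one source are
unchanged. Let $a<b$ come from different sources. Then $b$ is confined to a copy of
$Q$, in which $a$ occurs at most once. So their projection fits $ababa$, and if they
share a block they satisfy the nesting condition. No live block contains two letters
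of $P$. This proves nestedness and settles type $5^*$.

For type $s\ge4$, suppose $R$ meets two sources. Let $a$ be its least letter and take
$b\in R$ from another source. The projection of $awa$ on $\{a,b\}$ still fits
$ababa$, which allows at most four parts. For type 3, an occurrence of $a$ in the
copy containing $b$ is the first $a$, so the projection fits $baba$. Live blocks
still hold exactly the first occurrences.
\end{proof}

\paragraph{Composition.}
To \emph{substitute} $M$ for a block, first chop the block to width $\|M\|$. Then
replace each resulting block $B$ by the projection of $M$ on $|B|$ of its letters,
renamed to the letters of $B$ by the order-\emph{reversing} bijection.

\begin{lemma}\label{lem:compose}
Let $T$ be nested and of type $\tau$. The following operations produce a sequence of
type $\tau$. New blocks are live unless stated otherwise.
\begin{enumerate}
\item For $\tau=s\ge4$: substitute an $(s-2)$-safe sequence $M$ for every block.
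\item For $\tau=3$: substitute $M=V_N$, with its second block dead, for every live block.
\item For $\tau=5^*$: rearrange each block into a block $B$ of first occurrences and a
block $B'$ of the others. Substitute a sequence $M$ of type $4$ for $B$, and
$V_{|B'|}$ for $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rearrangement in (3) affects only pairs that share a block. By nestedness their
projection fits $ababa$ in either order, so type and nestedness are preserved. We may
therefore assume that all rearranging and chopping has been done. If a set of letters
has no two members in a common live block, its new projection fits its old one. Only
the other sets need to be checked.

(1) Suppose all of $R$ lies in one block. Its largest letter $z$ is its least letter
in the copy of $M$. Let $w'$ be the projection of that copy on $R$. By nestedness, a
word fitting $awa$ has the form $uvu'$, where $v$ fits $zw'z$ and $u,u'$ contain no
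$z$. The first and last parts each contain $z$, so all other parts lie within $v$.
There are at most $s-2$ of these, and hence at most $s$ parts in all.

Otherwise $|R|=3$ and some block contains exactly two letters $x<y$ of $R$. No part
lies within the replacement of this block, so at most two parts meet it. Since
$y\ne a$, the projection of $awa$ on $\{x,y\}$ fits $xy$ to its left and $yx$ to its
right. So at most one part lies wholly on each side, for a total of at most $4\le s$.

(2) If $a<b$ share a live block, their new projection fits $baab\cdot ba$, and hence
$baba$.

(3) If $a<b$ share $B$, their new projection fits $babab\cdot ba$, and hence $bababa$.
If they share $B'$, it fits $ab\cdot baab\cdot ba$, and hence $ababa$.
\end{proof}

\subsection{Construction of the Sequences}

For $i\ge0$ and $j\ge2$ we define a $j$-dense sequence $U_\tau(i,j)$ of type $\tau$
whose multiplicity $\mu_{\tau,i}$ does not depend on $j$. Let $U_2(i,j)=V_{2j}$. For
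$\tau\ne2$, let $U_\tau(0,j)$ be one live block of $j$ letters.

Now let $\tau\ne2$ and $i\ge1$. Write $\tau^-$ for the type to be substituted:
$s^-=s-2$ for $s\ge4$, $3^-=2$, and $(5^*)^-=4$. Put
\[
\mu=\mu_{\tau,i-1},\qquad M=U_{\tau^-}\bigl(i,(\mu+3)j\bigr),\qquad
N=\|M\|,\qquad L=2N(\mu+1).
\]
Let $Q_0$ consist of $2N$ empty live blocks. If $Q_l$ has $q_l$ live blocks, let
$P_l$ be $U_\tau(i-1,q_l)$ with its live blocks chopped to width $q_l$, and let
$Q_{l+1}=P_l\diamond Q_l$. By Lemma~\ref{lem:shuffle}, $T=Q_L$ is nested, with type
$\tau$ and multiplicity $\mu$. Define $U_\tau(i,j)$ by applying
Lemma~\ref{lem:compose} to $T$ and $M$.

We check the density. Every letter of $P_l$ has a live occurrence, and $q_{l+1}$ is
$q_l$ times the number of live blocks of $P_l$. Hence
\begin{equation}\label{eq:q}
\|P_l\|\le q_{l+1}\le(\mu+1)\|P_l\|,\qquad
\frac{\|Q_{l+1}\|}{q_{l+1}}=\frac{\|Q_l\|}{q_l}+\frac{\|P_l\|}{q_{l+1}},
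\end{equation}
and so $2N\le\|T\|/q_L\le L$. Since $q_l\ge2N$, each $P_l$ has at most one dead block
per $2N$ letters, and therefore so does $T$. Thus $T$ is $N$-dense. Composition uses
at most $(\mu+1)\|T\|/N$ copies of $M$, each with at most $N/((\mu+3)j)$ blocks. It
leaves at most $2\|T\|/N\le2\|T\|/((\mu+3)j)$ other blocks. The total is at most
$\|T\|/j$, as required.

The multiplicities are $\mu_{2,i}=2$, $\mu_{3,i}=i+1$, and
$\mu_{s,i}=\mu_{s,i-1}\mu_{s-2,i}$ for $s\ge4$. By~\eqref{eq:growth}, $\mu_{s,i}$ has
growth $s$. Finally, $\mu_{5^*,i}=2(\mu_{5^*,i-1}-1)+2^i=(i-1)2^i+2$.

\begin{lemma}\label{lem:size}
Let $d(2)=1$ and $d(\tau)=d(\tau^-)+3$. For each type $\tau$ and every large enough
constant $c$, we have $\|U_\tau(i,j)\|\le A_{i+c}^{(d(\tau))}(j)$ for all $i\ge0$ and
$j\ge2$.
\end{lemma}

\begin{proof}
Write $d=d(\tau)$, $u=2(\mu+3)(d+3)$, $A=A_{i-1+c}$ and $A'=A_{i+c}$. For $k\ge4$ and
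$x\ge2$, the number $A_k(x)$ is at least $x^2$ and at least $A_3(k+1)$, so it is at
least $x\sqrt{A_3(k+1)}$. Now $A_3$ grows like a tower, while $\log u\le\poly(i)$. So
for large $c$ we have $A(x)\ge\max\{x^2,ux\}$ for all $i\ge1$, all $x\ge2$, and each
of the finitely many types $\tau,\tau^-,\ldots$ involved.

We follow the recursive definition, whose base cases are clear. By~\eqref{eq:q} and
induction, $q_{l+1}\le A^{(d+1)}(q_l)$. Since $q_0\le L$, \eqref{eq:ack} gives
\[
\|U_\tau(i,j)\|=\|T\|\le Lq_L\le A^{((d+1)L+1)}(L)\le A'(uN)\le A'(A'(N)).
\]
By induction again, $N\le (A')^{(d-3)}((\mu+3)j)\le (A')^{(d-2)}(j)$.
\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:main}]
The case $s\le2$ is trivial. Fix a type $\tau$ and a large $c\ge d(\tau)+2r$. For
large $n$ put $i=\alpha(n)-c-3$. By Lemma~\ref{lem:size} and~\eqref{eq:ack},
\[
\|U_\tau(i,2r)\|\le A_{i+c+1}(d(\tau)+2r)\le A_{i+c+2}(2)<n.
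\]
Concatenate copies of this sequence on disjoint alphabets, using $n'$ letters in all,
where $n/2\le n'\le n$. There are at most $n'/(2r)$ blocks. Scan from the left and
delete any term equal to one of the last $r-1$ retained terms. This removes fewer
than $r$ terms per block. The result is $r$-sparse and has length
$\Omega(n\mu_{\tau,i})$. Append the unused letters once each.

For $r\ge3$, type $s$ gives the bound on $\Lambda_{r,s}$. For $\lambda_s$, use type
$s$ if $s=3$ or $s$ is even, type $5^*$ if $s=5$, and type $s-1$ if $s\ge7$ is odd.
The other bounds follow from~\eqref{eq:trivial}.
\end{proof}

\section{Sequence Transformations and Decompositions}\label{sec:basic}

\subsection{Sparse Sequences Versus Set Families}

For the upper bounds we record only the set of blocks in which each letter occurs.
A \emph{family of height $h$} is a finite multiset $F$ of nonempty subsets of the
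\emph{line} $\{0,\ldots,2^h-1\}$. It has $\|F\|$ members, and $|F|$ is the sum of
their sizes. Sets that become empty are discarded. Fix $r\ge2$.

\begin{definition}
Let $k\in\{1,2\}$. A \emph{$k$-formation of order $s$} consists of $r$ members and a
partition of the line into $s+1$ intervals, called \emph{parts}, such that each of the
$r$ members has a point in the first part, a point in the last part, and at least $k$
points in every other part. The class of families with no such formation is $\cF^k_s$.
\end{definition}

We have $\cF^1_s\subseteq\cF^2_s$, and both classes are closed under deleting points.

\begin{definition}
A class has \emph{rate} $\kappa_i\ge1$ if there is one polynomial $p$ such that, for
all $i,j\ge0$, every family $F$ in the class of height $h\le A_i(j)$ satisfies
\[
|F|\le\kappa_i\|F\|+p(j)2^h .
\]
\end{definition}

\begin{lemma}\label{lem:sparse}
If $\cF^2_s$ has rate $\kappa_i$, then $\dL_{r,s}(n)=O(n\kappa_{\alpha(n)})$. If $r=2$,
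then also $\dl_s(n)=O(n\kappa_{\alpha(n)})$.
\end{lemma}

\begin{proof}
Let $S$ be an extremal sequence for either function. An interval of $S$ with $N$
distinct letters has length $O(N^r)$: otherwise some $r$ letters fill $2s+2$ disjoint
windows of length $r$, and these windows contain a forbidden pattern.

Fix an integer $D\ge2p(2)+1$. Cut $S$ greedily into $m$ maximal intervals with at most
$D$ distinct letters. Each has length $O(1)$, and all but the last have exactly $D$
letters. Let $h=\lceil\log m\rceil=O(\log n)$, so $h\le A_{\alpha(n)}(2)$ for large
$n$. For each letter take the set of intervals that contain it, omitting the first.
These sets form a family $F$ of height $h$.

A 2-formation of order $s$ in $F$ gives a member of $\dPerm_{r,s+1}$ in $S$. For $r=2$
it also gives the doubled alternation. Indeed, with the omitted points restored, both
letters occur twice in the first part. That part therefore contains $abb$ for a
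suitable naming, and each later part supplies the next run of equal letters. So
$F\in\cF^2_s$, and
\[
D(m-1)-n\le|F|\le\kappa_{\alpha(n)}n+2p(2)m.
\]
Hence $|S|=O(m)=O(n\kappa_{\alpha(n)})$.
\end{proof}

\subsection{Linearity at Orders 1 and 2}

\begin{lemma}[cf.~\cite{Kla92,KV94}]\label{lem:linear}
The classes $\cF^1_1=\cF^2_1$, $\cF^1_2$ and $\cF^2_2$ have rates $1$, $2$ and $O(1)$,
respectively, each with a constant polynomial $p$.
\end{lemma}

This is known. A short proof is included in Appendix~\ref{app:linear}.

\subsection{Decomposition}

Cut the line into $2^{h-g}$ \emph{segments} of length $2^g$, where $g<h$. A member of
$F$ is \emph{local} if it lies in one segment and \emph{global} otherwise. Let $\Fg$
be the family of global members and let $\hat n=\|\Fg\|$. A \emph{fragment} is a
nonempty intersection of a global member with a segment. The \emph{contraction}
$\hat F$, of height $h-g$, replaces each global member by the set of segments it meets.

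A class is \emph{closed} if, along with $F$, it always contains $\hat F$ and the family
(of height $g$) of members local to any one segment. Each $\cF^k_s$ is closed.

We call the decomposition an \emph{$(i,j)$-split} if $i\ge1$, $h\le A_i(j)$ and
$h-g\le A_{i-1}(g)$. In such a split, a known rate $\kappa$ can be used in two ways.
\begin{itemize}
\item[(R1)] Suppose $N$ sets are distributed among the segments, and those in each
segment form a family in a class of rate $\kappa$. Then their total size is at most
$\kappa_iN+\poly(j)2^h$.
\item[(R2)] Suppose $H$ has height $h-g$, has at most $\hat n$ members, and lies in a
class of rate $\kappa$. If $0\le\beta\le2^{g/2}$, then
$\beta|H|\le\beta\kappa_{i-1}\hat n+\poly(g)2^{h-g/2}\le\beta\kappa_{i-1}\hat n+O(2^h)$.
\end{itemize}

\begin{lemma}\label{lem:master}
Let $\beta_i\ge1$ and $\gamma_i\ge\beta_i^2$ for $i\ge1$. Suppose that in a closed
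class, every $(i,j)$-split with $2^g\ge\gamma_i$ satisfies
\[
|\Fg|\le\beta_i|\hat F|+O(\gamma_i)\hat n+\poly(j)2^h .
\]
Then, for some constant $C\ge1$, the class has the rate given by $\kappa_0=2$ and
$\kappa_i=\beta_i\kappa_{i-1}+C\gamma_i$.
\end{lemma}

\begin{proof}
Let $p$ be the polynomial in the hypothesis, taken with nonnegative coefficients. Put
$P(j)=j(p(j)+1)$, so that $P(j)\ge P(j-1)+p(j)+1$. Choose an integer $g^*\ge1$ with
$P(g)\le2^{g/2}$ for all $g\ge g^*$, and let $g_i=g^*+\lceil\log\gamma_i\rceil$. Let
$C$ exceed both $2^{g^*+1}$ and the constant in the hypothesis. Then
$2^{g_i}\le\kappa_i$.

We prove $|F|\le\kappa_i\|F\|+P(j)2^h$ for $h\le A_i(j)$, by induction on $i$ and then
on $j$. If $i=0$ or $h\le g_i$, then $|F|\le2^h\|F\|\le\kappa_i\|F\|$. This covers
$j=0$. Otherwise let $g=\max\{g_i,A_i(j-1)\}$. Families of height at most $g$ obey the
bound with $P(j-1)$ in place of $P(j)$, by the case just treated or by induction. So
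assume $h>g$. The definition of $A$ gives $h-g\le A_{i-1}(g)$, so we have an
$(i,j)$-split. The local members contribute at most
$\kappa_i(\|F\|-\hat n)+P(j-1)2^h$. Since $\beta_iP(g)\le2^g$, the global members
contribute at most
\[
\beta_i\bigl(\kappa_{i-1}\hat n+P(g)2^{h-g}\bigr)+C\gamma_i\hat n+p(j)2^h
\le\kappa_i\hat n+(p(j)+1)2^h. \qedhere
\]
\end{proof}

\section{Cells}\label{sec:cells}

A \emph{dyadic interval} is a subinterval $[x2^g,(x+1)2^g)$ of the line, with $x$ and
$g$ nonnegative integers. Its \emph{parent} is the dyadic interval of twice the length
that contains it. If two dyadic intervals intersect, one contains the other.

Call a set \emph{falling} if every dyadic interval that contains two of its points
also contains all its later points. The mirror image of a falling set is
\emph{rising}. Subsets and contractions of falling sets are falling.

\begin{lemma}\label{lem:falling}
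For $s\ge2$, the class of families in $\cF^2_s$ whose members are all falling has rate
$O((i+1)^{s-2})$.
\end{lemma}

\begin{proof}
The case $s=2$ follows from Lemma~\ref{lem:linear}. Let $s\ge3$ and consider an
$(i,j)$-split. Delete the first point of every fragment, which removes $|\hat F|$
points. Since the members are falling, only their last fragments can survive. In each
segment the survivors form a family in $\cF^2_{s-1}$. Indeed, given a formation among
them, the deleted points double its first part, and the line to the left of the
segment supplies a new first part. By induction and (R1),
\[
|\Fg|\le|\hat F|+O((i+1)^{s-3})\hat n+\poly(j)2^h.
\]
Now apply Lemma~\ref{lem:master} with $\beta_i=1$ and $\gamma_i=(i+1)^{s-3}$.
\end{proof}

\begin{definition}
The \emph{cells} of a set $a$ are those maximal dyadic subintervals of the open
interval $(\min a,\max a)$ that meet $a$. Let $\cells(F)$ be the total number of cells
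of the members of $F$. A point of $a$ is \emph{deep} if it lies in a cell that contains
both an earlier and a later point of $a$.
\end{definition}

Every point of $a$ other than $\min a$ and $\max a$ lies in exactly one cell, and each
cell holds at most two points that are not deep.

\begin{lemma}\label{lem:cells}
If $s\ge2$ and $F\in\cF^2_s$ has height $h\le A_i(j)$, then
\[
\cells(F)\le O((i+1)^{s-2})\|F\|+\poly(j)2^h.
\]
\end{lemma}

\begin{proof}
By maximality, the parent of a cell of $a$ contains $\min a$ or $\max a$. By symmetry
it suffices to count cells of the second kind. Choose one point of $a$ in each. A
dyadic interval containing chosen points $x<y$ strictly contains the cell of $x$. It
therefore contains the parent of that cell, and so contains $\max a$. Thus the chosen
points of $a$ form a falling set, and Lemma~\ref{lem:falling} applies.
\end{proof}

\begin{lemma}[Nesting]\label{lem:nest}
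Let $x$ be a deep point of both $a$ and $b$. After possibly exchanging $a$ and $b$,
there are points $u<v<x<v'<u'$ with $u,u'\in a$ and $v,v'\in b$.
\end{lemma}

\begin{proof}
The two cells containing $x$ intersect, so we may assume that the cell of $a$ contains
that of $b$. Take $v,v'$ in the cell of $b$, and let $u=\min a$ and $u'=\max a$.
\end{proof}

\section{Upper Bounds on $\dPerm_{r,4}$-free Sequences}\label{sec:three}

\begin{theorem}\label{thm:three}
Every $F\in\cF^2_3$ of height $h$ satisfies $|F|=O(\|F\|+\cells(F)+2^h)$. Hence, by
Lemma~\ref{lem:cells}, $\cF^2_3$ has rate $O(i+1)$.
\end{theorem}

\begin{proof}
All but $2\|F\|$ points lie in cells. We cut these points into few monotone runs and
then show that the runs have order 2.

\medskip\noindent\emph{Cutting into runs.}
Let $J$ be a cell of a member $a$. A \emph{gap} is a pair of consecutive points of
$a\cap J$. Its \emph{hull} is the smallest dyadic interval containing it. The hull lies
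in $J$, and the two points lie in opposite halves of it. So distinct gaps of $a$ have
distinct hulls. The hulls of adjacent gaps intersect, so one strictly contains the
other.

Call a gap a \emph{peak} if it has an adjacent gap on each side and its hull $I$
contains both of their hulls. In that case $a$ has two points in each half of $I$. It
also has a point on each side of $I$, because $I\subseteq J$. So $r$ peaks with the
same hull would give a 2-formation of order 3. There are fewer than $2^h$ possible
hulls, and hence fewer than $r2^h$ peaks in all.

Cut each set $a\cap J$ at its peaks. In each resulting portion the hulls first shrink
and then grow, where either phase may be empty. One more cut, at the smallest hull,
leaves a \emph{run} with shrinking hulls and a run with growing hulls. The former is
falling, since a dyadic interval containing two of its points contains a hull and so
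all later hulls. Likewise the latter is rising. There are $O(\cells(F)+2^h)$ runs.

\medskip\noindent\emph{The runs have order 2.}
Treat the falling runs as separate sets, and delete the last point of each. We claim
that the resulting family is in $\cF^2_2$. Suppose that $r$ of these sets form a
2-formation with parts $X,Y,Z$. The runs of one member lie in disjoint intervals, so
these $r$ runs come from distinct members. Their cells all contain $Y$, so one of the
cells, say $J$, lies in all the others.

Each of the $r$ runs has two points in $Y\subseteq J$. Being falling, it has all its
later points in $J$. Counting the deleted point, it therefore has two points in
$Z\cap J$. The member it came from has a point to the right of the run's cell, and so
to the right of $J$. Thus the parts
\[
X,\qquad Y,\qquad Z\cap J,\qquad Z\setminus J
\]
give a 2-formation of order 3 in $F$, a contradiction.

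By Lemma~\ref{lem:linear}, the falling runs have total size $O(\cells(F)+2^h)$. The
rising runs are symmetric.
\end{proof}

\section{Upper Bounds at Every Order}\label{sec:upper}

\begin{theorem}\label{thm:rates}
Let $r\ge2$ and $s\ge1$.
\begin{enumerate}
\item The class $\cF^1_s$ has a rate $\pi_{s,i}$, equal to $1$ for $s=1$ and of growth
$s$ for $s\ge2$. The class $\cF^2_s$ has rate $O(\pi_{s,i})$.
\item If $r=2$ and $s\ge5$ is odd, then $\cF^2_s$ has rate $O((i+1)\pi_{s-1,i})$.
\end{enumerate}
\end{theorem}

With Lemma~\ref{lem:sparse} and~\eqref{eq:trivial}, this gives all the upper bounds of
Theorem~\ref{thm:main}. For odd $s\ge7$, the factor $i+1$ in part~2 is absorbed by the
error term in the exponent.

For part~2 we pass to a subclass. Let $r=2$ and let $s\ge5$ be odd. A
\emph{$k$-alternation} of two members $a,b$ is a list of disjoint intervals
$I_1<\cdots<I_{s+2}$ that alternately contain at least $k$ points of $a$ and at least
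$k$ points of $b$. Let $\cD^k_s$ be the closed class of families in $\cF^k_s$ with no
$k$-alternation.

Given $F\in\cF^2_s$, keep the 1st, 4th, 7th, \ldots\ points of each member. The result
has size at least $|F|/3$, and it lies in $\cD^2_s$. Indeed, each interval of a
2-alternation would contain four points of the original member, and cutting each of
$I_2,\ldots,I_{s+1}$ after the second of these would give a 2-formation of order $s$ in
$F$. It therefore suffices to prove part~2 for $\cD^2_s$.

\subsection{A Common Recurrence}

Consider a split of a family $F$ in $\cF^k_s$ or $\cD^k_s$. Call a fragment
\emph{heavy} if it has at least $k$ points. Let $H$ be obtained from $\hat F$ by keeping
only the points that represent heavy fragments. Then $H$ lies in $\cF^1_s$ or
$\cD^1_s$, respectively. If $k=1$, then $H=\hat F$.

\begin{recurrence}\label{rec}
Let $s\ge3$, and assume part~1 of Theorem~\ref{thm:rates} at all smaller orders. Put
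\begin{align*}
\beta_i&=\pi_{s-2,i}, & \gamma_i&=\pi_{s-1,i}+\beta_i^2 && \text{for } \cF^k_s,\\
\beta_i&=\pi_{s-3,i}, & \gamma_i&=\pi_{s-1,i}+\beta_i^2+i^{s-2}\pi_{s-2,i}^2
 && \text{for } \cD^k_s.
\end{align*}
Then every $(i,j)$-split with $2^g\ge\gamma_i$ satisfies
\[
|\Fg|\le(k-1)|\hat F|+K\beta_i|H|+O(\gamma_i)\hat n+\poly(j)2^h,
\]
where $K=1$ if $k=1$ and $K=O(1)$ if $k=2$.
\end{recurrence}

\begin{proof}
Fragments that are not heavy contribute at most $(k-1)|\hat F|$. Say that a collection
of fragments has \emph{order $s'$} if no segment can be cut into $s'+1$ intervals so
that $r$ of the fragments have $k$ points in every interval. Deleting $k-1$ points from
both ends of each fragment then leaves a family in $\cF^k_{s'}$ in each segment. So
by~(R1), for $1\le s'<s$,
\begin{equation}\label{eq:frag}
\text{$N$ fragments of order $s'$ have total size at most }
K\pi_{s',i}N+\poly(j)2^h.
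\end{equation}

The fragments whose member has a point to the left of their segment have order $s-1$,
since that side supplies one more part. The same holds on the right, and every fragment
is of one of these two kinds. So the first and last heavy fragments of all members, at
most $2\hat n$ in number, contribute $O(\pi_{s-1,i})\hat n+\poly(j)2^h$. The remaining
\emph{middle} heavy fragments have order $s-2$, since each side supplies a part. There
are at most $|H|$ of them. This proves the recurrence for $\cF^k_s$.

For $\cD^k_s$, divide the middle fragments according to whether the corresponding point
of $H$ is deep. At most $2\cells(H)$ are not deep, and Lemma~\ref{lem:cells} bounds this
number by $O(i^{s-2})\hat n+\poly(g)2^{h-g}$. Since $\pi_{s-2,i}\le2^{g/2}$,
\eqref{eq:frag} shows that they contribute $O(\gamma_i)\hat n+\poly(j)2^h$.

The deep fragments have order $s-3$. To see this, suppose that two of them, from members
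$a$ and $b$, both have $k$ points in each of $s-2$ intervals of a segment. Apply
Lemma~\ref{lem:nest} to $H$. After a possible exchange of names, there are heavy
fragments in the order $a,b$ before this segment and in the order $b,a$ after it, all in
distinct segments. Because $s-2$ is odd, we obtain the $k$-alternation
\[
a\;b\;\underbrace{a\;b\cdots a}_{s-2}\;b\;a,
\]
a contradiction. So the deep fragments contribute at most
$K\pi_{s-3,i}|H|+\poly(j)2^h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}

We use induction on $s$. Lemma~\ref{lem:linear} covers $s\le2$, so let $s\ge3$.

\paragraph{The Case $k=1$.}
Recurrence~\ref{rec} is exactly the hypothesis of Lemma~\ref{lem:master}. Writing
$\Pi_i=\beta_1\cdots\beta_i$, we obtain the rate
\begin{equation}\label{eq:unroll}
\kappa_i=\beta_i\kappa_{i-1}+C\gamma_i
=\Pi_i\Bigl(2+C\sum_{l=1}^i\frac{\gamma_l}{\Pi_l}\Bigr).
\end{equation}

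For $\cF^1_s$, define $\pi_{s,i}=\kappa_i$. If $s=3$, then $\beta_i=1$ and $\gamma_i=3$,
so $\pi_{3,i}=\Theta(i+1)$. If $s\ge4$, then $\Pi_i$ has growth $s$
by~\eqref{eq:growth}, while $\log\gamma_i=o(\log\Pi_i)$. So the sum
in~\eqref{eq:unroll} converges, and
\begin{equation}\label{eq:pi}
\pi_{s,i}=\Theta(\pi_{s-2,1}\cdots\pi_{s-2,i})
\end{equation}
has growth $s$.

For $\cD^1_s$, equation~\eqref{eq:pi} at order $s-1$ gives
$\Pi_i=\Theta(\pi_{s-1,i})$. Also $\gamma_i=O(\pi_{s-1,i})$, because the logarithms of
its other two terms are $o(i^t)$. So each term of the sum in~\eqref{eq:unroll} is
$O(1)$, and $\kappa_i=O((i+1)\pi_{s-1,i})$.

\paragraph{The Case $k=2$.}
For $s=3$ this is Theorem~\ref{thm:three}. Let $s\ge4$, and let $\kappa_i$ be the
rate~\eqref{eq:unroll} of the corresponding class with $k=1$. We have
$\kappa_i\ge\gamma_i\ge\beta_i^2$ and $\kappa_i\ge\beta_i\kappa_{i-1}\ge2\kappa_{i-1}$.
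In a split with $2^g\ge\kappa_i$, (R2) gives $\beta_i|H|\le\kappa_i\hat n+O(2^h)$. So
Recurrence~\ref{rec} becomes
\[
|\Fg|\le|\hat F|+O(\kappa_i)\hat n+\poly(j)2^h.
\]
Apply Lemma~\ref{lem:master} with $1$ and $\kappa_i$ in the roles of $\beta_i$ and
$\gamma_i$. It gives the rate $O(\kappa_0+\cdots+\kappa_i)=O(\kappa_i)$, both for
$\cF^2_s$ and for $\cD^2_s$. This completes the proofs of Theorems~\ref{thm:rates}
and~\ref{thm:main}. \qed

\section{Conclusions}

Doubling is harmless here for two different reasons. At orders $s\ge4$ its cost is a
geometric series. At order 3 that series is arithmetic and gives only $\alpha^2(n)$, but
the points inside cells can be counted all at once by the linear bound at order 2.

Neither argument shows that doubling is harmless for an arbitrary forbidden sequence.
Our constants also inherit an exponential dependence on $r$ from
Lemma~\ref{lem:linear}. The corresponding questions raised in~\cite{Pet15b} are not
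answered here.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Write $m=2^h$. In $\cF^1_1$, a position $x$ is a non-last point of at most $r-1$
members, as one sees by cutting just after $x$. In $\cF^1_2$, it is a non-first,
non-last point of at most $r-1$ members, as one sees by cutting on both sides of $x$.
The resulting bounds are $\|F\|+(r-1)m$ and $2\|F\|+(r-1)m$.

For $\cF^2_2$ we consider families whose members are linearly ordered by \emph{age}. The
\emph{span} of $a$ is $[\min a,\max a]$.

\medskip\noindent\emph{Step 1. If no member's span contains three points of one older
member, then $|F|\le6\|F\|+m$.}

Set aside the first two and last two points of each member. Let $x$ be a remaining point
of $b$. If $x$ is in the span of no younger member, charge it to the position $x$. Each
position is charged at most once. Otherwise charge it to the oldest member $a$ that is
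younger than $b$ and whose span contains $x$. That span holds at most two points of $b$,
so it lies inside the span of $b$. Hence no member older than $b$ charges $a$, since it
would prefer $b$. So $a$ is charged by at most one member, and at most twice.

\medskip
A \emph{$q$-chain} consists of members $a_1,\ldots,a_q$ of increasing age, with points
$x_l<y_l<z_l$ in $a_l$, such that $[x_{l+1},z_{l+1}]\subseteq[y_l,z_l]$ for all $l<q$.

\medskip\noindent\emph{Step 2. If $F$ has no $q$-chain, then $|F|\le7^q(\|F\|+m)$.}

For $q=1$, each member has at most two points. Now suppose $F$ has no $(q+1)$-chain. Cut
each member greedily, from the left, into maximal groups whose spans do not contain three
points of any one older member. Order the groups by the age of their members, breaking
ties arbitrarily. Groups of the same member have disjoint spans, so the family of groups
satisfies Step~1.

Obtain $F'$ from $F$ by keeping only the first point of each group. Then
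$|F|\le6|F'|+m$. By maximality, if $y<z$ are points of a member of $F'$, then $[y,z]$
contains three points of an older member of $F$. So a $q$-chain in $F'$ would extend to a
$(q+1)$-chain in $F$, and the claim follows by induction.

\medskip
Finally, order $F\in\cF^2_2$ so that members with smaller first points are older, and
suppose it has an $(r+1)$-chain. Each of $a_2,\ldots,a_{r+1}$ has a point before $y_1$,
since $a_1$ does. Each has the two points $x_l,y_l$ in $[y_1,z_{r+1})$, and the point
$z_l\ge z_{r+1}$. This is a 2-formation of order 2, a contradiction. So Step~2 applies
with $q=r+1$. \qed

\subsection{The Two Definitions of $\alpha$}\label{app:ack}

In~\cite{Pet15b}, $\alpha(n)=\min\{i:a_{i,3}\ge n\}$, where $a_{1,j}=2^j$, $a_{i,1}=2$,
and $a_{i,j+1}=w\,a_{i-1,w}$ with $w=a_{i,j}$. We claim that for $i,j\ge1$,
\[
A_i(j-1)<a_{i,j}\qquad\text{and}\qquad a_{i,j}^2\le A_{i+2}(j).
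\]
For $k\ge3$ we have $A_k(j+1)\ge A_2(A_k(j))\ge A_k(j)^2$. Both claims are then immediate
when $i=1$ or $j=1$. For the inductive step, let $w=a_{i,j}$ and note that
$a_{i-1,w}\ge w\ge2$. Then
\begin{gather*}
A_i(j)<w+A_{i-1}(w-1)<w+a_{i-1,w}\le a_{i,j+1},\\
a_{i,j+1}^2\le a_{i-1,w}^4\le A_{i+1}(w)^2\le A_{i+1}(w^2)\le A_{i+2}(j+1).
\end{gather*}
Hence $A_i(2)<a_{i,3}\le A_{i+2}(3)\le A_{i+3}(2)$, and the two inverses differ by at
most 3.

\end{document}
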